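\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Area-minimizing strata of polar representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a polar representation, each face of the Weyl chamber sweeps out a minimal cone, which in general has a stratified singular set. We prove that if the root multiplicities are at least two, then all these cones are area-minimizing, in every rank, both as integral currents and modulo $2$. This covers every orbit-type stratum of every compact simple Lie algebra, and the complex or quaternionic Hermitian matrices with any prescribed eigenvalue multiplicities. The cones also minimize the Euler--Dierkes--Huisken functional for the density $|x|^\alpha$ in an explicit range of negative exponents. For arbitrary root multiplicities, we prove minimization modulo $2$ whenever each component of the Dynkin subdiagram of the face has at least four vertices. This applies to real symmetric matrices whose repeated eigenvalues have multiplicity at least five.
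\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Backgrounds and related works}

Area-minimizing cones are the local models for singularities in Plateau's problem. Lawlor's curvature criterion \cite{La91} has produced many examples with an isolated singularity. In higher codimension, far fewer are known with larger singular sets. Apart from calibrated cones, the main ones are the determinantal varieties of Kerckhove and Lawlor \cite{KL99} and the Pfaffian varieties of Cui, Jiao and Xu \cite{CJX24}. The last real determinantal cases were recently settled by Cui, Jiao and Zhu \cite{CJZ26}. They used the moderation criterion with which Liu \cite{Liu26} proved that the cone over the Veronese surface minimizes area modulo $2$.

Following Dierkes and Huisken \cite{DH23}, Cui and Xu \cite{CX24} studied the functional
\[
\cE_f(M)=\int_M f\,d\cH_k,\qquad f(x)=g(|x|).
\]
They showed that the minimizing varieties of \cite{KL99,CJX24} also minimize $\cE_f$ when $g$ is non-decreasing. They pointed to two difficulties: finding non-regular minimizing cones, and treating decreasing densities.

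Most of the known examples come from a single construction. In the isotropy representation of a symmetric space, take a face of the Weyl chamber and form the union of the orbits through it. The result is a minimal cone, by the principle of Hsiang and Lawson \cite{HsL71}. The only determinantal and Pfaffian varieties which do not arise in this way are the hypersurfaces, and these are exactly the ones excluded from the minimization theorems above. It is natural to ask \emph{whether every face of every Weyl chamber sweeps out an area-minimizing cone.}

Previous work on this question goes family by family and mostly concerns edges of the chamber, which give regular cones. Kerckhove \cite{Ke94} treated certain adjoint orbits of $SU(N)$ and $SO(N)$. Hirohashi, Kanno and Tasaki \cite{HKT00} and Kanno \cite{Ka02} treated many symmetric $R$-spaces. Ohno and Sakai \cite{OS15} and Tang and Zhang \cite{TZ20} treated rank two, outside the multiplicities $(1,1)$. To our knowledge, the faces of higher dimension that had been settled are essentially those giving determinantal or Pfaffian varieties, complex varieties, or the cones calibrated by the dual of the Cartan $3$-form of a compact Lie algebra (cf.\ \cite{Ta85}). For real symmetric matrices with prescribed eigenvalue multiplicities, Kozhasov \cite{Ko20} proved that the mean curvature vanishes.

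In this paper we answer the question affirmatively for all faces when the multiplicities are at least two, and for a large class of faces in the remaining cases.

\subsection{Definitions of strata and $f$-minimizing cones}

Let $\mathfrak g=\fk\oplus\fp$ be a Cartan decomposition of a real semisimple Lie algebra without compact factors. Let $K$ be the compact connected group with Lie algebra $\fk$, acting on the Euclidean space $\fp$. By Dadok's theorem \cite{Da85}, every polar representation of a compact connected group has the orbits of such an \emph{$s$-representation}, up to a trivial summand.

Fix a maximal abelian subspace $\fa\subset\fp$. We replace every restricted root by the \emph{unit} vector in its direction, and we write $\beta(x)=\langle\beta,x\rangle$. Let $R\supset R^+\supset\Delta$ be the sets of all, positive and simple roots. Then
\[
\fp=\fa\oplus\bigoplus_{\beta\in R^+}\fp_\beta,\qquad m_\beta:=\dim\fp_\beta .
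\]
Thus proportional restricted roots are counted together in the \emph{multiplicity} $m_\beta$. The multiplicities are invariant under the Weyl group.

\hd{Definition 1.1.} \textit{For $I\subset\Delta$, the face $F_I$ and the closed stratum $\cC_I$ are
\[
F_I=\{x\in\fa:\ \alpha(x)=0\text{ for }\alpha\in I,\ \ \alpha(x)>0\text{ for }\alpha\in\Delta\setminus I\},\qquad \cC_I=K\cdot\overline{F_I}.
\]}

We always assume that $I\neq\emptyset$ and that $I$ contains no connected component of the Dynkin diagram. Otherwise $\cC_I$ is the whole space or is a stratum of a smaller representation. The \emph{inner} roots $R_I^+$ are the positive roots in the span of $I$, and the \emph{outer} roots are $O=R^+\setminus R_I^+$. The orbits through $F_I$ have dimension $n$, and $\cC_I$ has dimension $k$, where
\[
n=\sum_{\beta\in O}m_\beta,\qquad k=n+|\Delta\setminus I|.
\]
The cone $\cC_I$ is the union of the manifold $\cC_I^\circ=K\cdot F_I$ and of finitely many manifolds of dimension at most $k-2$. Hence it is a cycle modulo $2$, and an integral cycle if $\cC_I^\circ$ is orientable. We refer to \cite[4.2.26]{Fe69} for currents modulo $2$.

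\hd{Definition 1.2.} \textit{Let $f(x)=g(|x|)$, where $g$ is a positive Borel function on $(0,\infty)$. Let $T$ be the part of a cone $\cC$ inside the open unit ball $B$, viewed as a current modulo $2$. We call $\cC$ uniquely $f$-minimizing if $\cE_f(T)<\cE_f(S)$ for every compactly supported rectifiable current modulo $2$, $S\ne T$, with $\partial S=\partial T$. If this holds for $f=1$, we call $\cC$ area-minimizing.}

\medskip
Reduction modulo $2$ does not increase $\cE_f$. So an orientable cone with this property also minimizes among integral currents. If all $m_\beta\geq2$, the orbits have Bruhat decompositions without $1$-cells, and $\cC_I^\circ$ is simply connected and hence orientable.

\subsection{Main results and organization}

Let $I_1,I_2,\dots$ be the connected components of $I$. Put
\begin{equation}\label{const}
\kappa_j=\frac1{|I_j|}\sum_{\gamma\in R_{I_j}^+}m_\gamma,\qquad
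\kappa=\min_j\kappa_j,\qquad
c=\min_{e\in\fa,\ |e|=1}\ \sum_{\beta\in O}m_\beta\,\beta(e)^2 .
\end{equation}
The span of $O$ is invariant under the Weyl group and meets every irreducible factor. It is therefore all of $\fa$, and $c>0$.

\hd{Theorem 1.3.} \textit{Suppose that $m_\beta\geq2$ for all $\beta$. Then every closed stratum $\cC_I$ is area-minimizing. More precisely, $\kappa\ge2$, the number
\[
\delta_I=\frac{\left(\frac12-\frac1\kappa\right)n^2+c}{n+\kappa}
\]
is positive, and $\cC_I$ is uniquely $f$-minimizing whenever $t^\delta g(t)$ is non-decreasing for some $0\le\delta<\delta_I$. In particular, this holds for $f=|x|^\alpha$ with $\alpha>-\delta_I$.}

\medskip
The hypothesis holds for the adjoint representations of all compact semisimple groups. It also holds for traceless Hermitian matrices over $\mathbb C$, $\mathbb H$ and (in size three) $\mathbb O$, for quaternionic matrices, for non-square complex matrices, for complex skew matrices of odd size, and for the isotropy representation of $E_6/\mathrm{Spin}(10)U(1)$. Direct sums are allowed, so products of these cones are again minimizing. The energy of the truncated cone is finite exactly when $\alpha>-k$. When $\kappa$ and $n/\kappa$ are large, $\delta_I$ is close to $n/2$.

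The strata over different walls of the chamber can be combined.

\hd{Theorem 1.4.} \textit{Suppose that $R$ is irreducible of rank at least two and that all $m_\beta\geq2$. Let $A\subset\Delta$ be a non-empty set of roots of equal multiplicity. Then $\bigcup_{\alpha\in A}\cC_{\{\alpha\}}$ is uniquely $f$-minimizing whenever $g$ is non-decreasing.}

\medskip
Our third theorem allows roots of multiplicity one.

\hd{Theorem 1.5.} \textit{Let the multiplicities be arbitrary, and suppose that every connected component of $I$ has at least four vertices. Then $\cC_I$ is uniquely $f$-minimizing whenever $g$ is non-decreasing. In particular, it is area-minimizing.}

\medskip
We record two consequences.

\hd{Corollary 1.6.} \textit{In a compact simple Lie algebra of rank $r\geq2$, all $2^r-2$ non-trivial closed strata of the adjoint action are area-minimizing, and so is the set of all singular elements. Each of these strata is $|x|^\alpha$-minimizing for $\alpha>-\delta_I$. This includes the Pfaffian varieties ${\bf C}(N,2q)$ of skew $N\times N$ matrices of rank at most $2q$, for $q\geq1$ and $N-2q\geq3$.}

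\hd{Corollary 1.7.} \textit{Let $N=p_1+\dots+p_d$ with $2\le d<N$. Consider the closure of the set of traceless Hermitian $N\times N$ matrices over $\mathbb F$ whose distinct eigenvalues, in decreasing order, have multiplicities $p_1,\dots,p_d$. It is area-minimizing if $\mathbb F=\mathbb C$ or $\mathbb H$. It is area-minimizing for $\mathbb F=\mathbb R$ if no $p_i$ equals $2$, $3$ or $4$.}

\medskip
For the walls of long roots in a compact Lie algebra, minimization among integral currents also follows from the calibration mentioned above. That argument does not give the statements modulo $2$.

We do not settle the case of multiplicity one when $I$ has a component with at most three vertices. In particular, we do not recover \cite{Liu26}, \cite{CJZ26} or the cases of small corank in \cite{KL99}. The two focal cones with six principal curvatures and multiplicity one, asked about in \cite{TZ20}, remain open.

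The proofs follow Lawlor's strategy \cite{La91,La98} of building an area-decreasing retraction, in the equivariant form of \cite{HKT00,KL99,OS15}. What is new is the choice of retraction, together with Jacobian estimates that work for all root systems at once. For Theorem 1.3 we follow the gradient lines of
\[
(\text{distance to the face})^\kappa\cdot\prod_{\beta\in O}\beta^{m_\beta}.
\]
For a wall, this is the mean curvature flow of the orbits, studied by Liu and Terng \cite{LT09}.

Section 2 contains the root identities, Section 3 the slicing criterion, and Section 4 the proofs of the theorems.

\section{The volume function of a stratum}
\subsection{Notation}

Let $\fa^I$ be the span of $I$ and let $\fa_I$ be its orthogonal complement in $\fa$, so that $F_I$ is open in $\fa_I$. We decompose points and roots as
\[
x=y+v,\qquad \beta=\beta'+\beta'',\qquad y,\beta'\in\fa_I,\quad v,\beta''\in\fa^I .
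\]
The group $W_I$ generated by the reflections $s_\gamma$, $\gamma\in R_I^+$, permutes $O$. It therefore preserves the convex cone
\[
\Omega_I=\{x\in\fa:\ \beta(x)>0\text{ for all }\beta\in O\},
\]
and $\Omega_I\cap\fa_I=F_I$. On $\Omega_I$ we define
\[
w=\prod_{\beta\in O}\beta(x)^{m_\beta},\qquad
u=\nabla\log w=\sum_{\beta\in O}\frac{m_\beta\,\beta}{\beta(x)},\qquad
Q=-\operatorname{Hess}\log w=\sum_{\beta\in O}\frac{m_\beta\,\beta\otimes\beta}{\beta(x)^2}.
\]
On $F_I$, the function $w$ is proportional to the volume of the orbits. Note that $\log w$ is concave, that $\langle u,x\rangle=n$, and that $u(y)\in\fa_I$ for $y\in F_I$.

\subsection{Two root identities}

The first identity is classical in the theory of Calogero--Moser and Dunkl operators (cf.\ \cite{Du89}).

\hd{Lemma 2.1.} \textit{Let $\Gamma\subset R$ be closed under its own reflections, and let $\Gamma^+=\Gamma\cap R^+$. Away from the hyperplanes of $\Gamma$,
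\[
\Big|\sum_{\beta\in\Gamma^+}\frac{m_\beta\,\beta}{\beta(x)}\Big|^2=\sum_{\beta\in\Gamma^+}\frac{m_\beta^2}{\beta(x)^2}.
\]}

\noindent\textbf{Proof.} The difference of the two sides is
\[
\sum_{\beta\ne\gamma}\frac{m_\beta m_\gamma\langle\beta,\gamma\rangle}{\beta(x)\gamma(x)},
\]
which is invariant under the reflections of $\Gamma$. Its product with $\prod_{\Gamma^+}\beta(x)$ is an anti-invariant polynomial of degree less than $|\Gamma^+|$. Every anti-invariant polynomial is divisible by $\prod_{\Gamma^+}\beta(x)$, so this one is zero. $\Box$

\medskip
For $\gamma\in R_I^+$ and $x\in\Omega_I$, put
\begin{equation}\label{Z}
Z_\gamma(x)=\sum_{\beta\in O}\frac{m_\beta\langle\beta,\gamma\rangle^2}{\beta(x)\,(s_\gamma\beta)(x)}\ \geq0,\qquad
Z=\sum_{\gamma\in R_I^+}m_\gamma Z_\gamma .
\end{equation}

\hd{Lemma 2.2.} \textit{On $\Omega_I$ we have
\begin{equation}\label{id}
|u|^2=\sum_{\beta\in O}\frac{m_\beta^2}{\beta(x)^2}+2Z
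\end{equation}
and
\begin{equation}\label{uv}
-\kappa\langle u,v\rangle\le|v|^2Z .
\end{equation}}

\noindent\textbf{Proof.} Averaging the terms of $u$ that belong to $\beta$ and $s_\gamma\beta$ gives
\[
\gamma(u)=\frac12\sum_{\beta\in O}m_\beta\langle\beta,\gamma\rangle\Big(\frac1{\beta(x)}-\frac1{(s_\gamma\beta)(x)}\Big)=-\gamma(x)Z_\gamma(x).
\]
For regular $x$, let $p=\sum_{R_I^+}m_\gamma\gamma/\gamma(x)$, so that $\langle u,p\rangle=-Z$. Lemma 2.1 computes both $|u+p|^2$ and $|p|^2$. Subtracting gives \eqref{id}, which extends to $\Omega_I$ by continuity.

By irreducibility, $\sum_{R_{I_j}^+}m_\gamma\,\gamma\otimes\gamma$ is a multiple of the orthogonal projection onto the span of $I_j$. Taking traces shows that the multiple is $\kappa_j$. Since $\gamma(x)=\gamma(v)$ for inner roots,
\[
-\langle u,v\rangle=-\sum_j\frac1{\kappa_j}\sum_{\gamma\in R_{I_j}^+}m_\gamma\,\gamma(u)\gamma(v)
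=\sum_j\frac1{\kappa_j}\sum_{\gamma\in R_{I_j}^+}m_\gamma Z_\gamma\,\gamma(v)^2\le\frac{|v|^2}{\kappa}Z .\qquad\Box
\]

\section{Equivariant slicing}
\subsection{The tube around a stratum}

We recall the slice structure of an $s$-representation; see \cite{BCO16,HKT00}. Every $K$-orbit meets the closed chamber exactly once. The isotropy group of each point of $F_I$ is the group $K_I$ which fixes $\fa_I$ pointwise. It acts on
\[
\fz_I=\fa_I\oplus\fp_I,\qquad \fp_I=\fa^I\oplus\bigoplus_{\gamma\in R_I^+}\fp_\gamma ,
\]
and its orbits there meet $\fa$ in the orbits of $W_I$. The set $\cS=K_I\cdot\Omega_I$ is open in $\fz_I$.

The natural map $K\times_{K_I}\cS\to\fp$ is a diffeomorphism onto an open set. Indeed, it is injective because the isotropy groups of points of $\Omega_I$ lie in $K_I$. It is a local diffeomorphism because the outer roots do not vanish on $\Omega_I$.

For $X\in\fz_I$, the determinant of $(\operatorname{ad}X)^2$ on $\bigoplus_{\beta\in O}\fp_\beta$ is a $K_I$-invariant polynomial. On $\fa$ it is a constant multiple of $w^2$. So $w$ extends to a smooth, positive, $K_I$-invariant function on $\cS$.

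\hd{Definition 3.1.} \textit{A slicing map for $\cC_I$ is a $K_I$-invariant $C^1$ map $\Phi:\cD\to F_I$, defined on an open $K_I$-invariant set $\cD$ with $F_I\subset\cD\subset\cS$, such that}

(1) \textit{$\Phi$ is the identity on $F_I$;}

(2) \textit{the preimage of every compact subset of $F_I$ is closed in $\fz_I$.}

\noindent\textit{We write $J(x)$ for the $(\dim F_I)$-dimensional Jacobian of $\Phi|_{\cD\cap\fa}$ at $x$.}

\subsection{A criterion for $f$-minimization}

The following is a version of the retraction arguments in \cite{La91,KL99,OS15,CX24}.

\hd{Proposition 3.2.} \textit{Suppose that $\cE_f(\cC_I\cap B)<\infty$ and that a slicing map satisfies
\begin{equation}\label{crit}
f(\Phi(x))\,w(\Phi(x))\,J(x)<f(x)\,w(x)\qquad\text{for all }x\in(\cD\cap\fa)\setminus F_I .
\end{equation}
Then $\cC_I$ is uniquely $f$-minimizing. The same holds for a finite union of such strata of equal dimension, provided their sets $K\cdot\cD$ are pairwise disjoint.}

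\medskip\noindent\textbf{Proof.} Write $\cC^\circ=\cC_I^\circ$ and $\cU=K\cdot\cD$. Define
\[
\Pi:\cU\to\cC^\circ,\qquad \Pi(aX)=a\,\Phi(X)\quad(a\in K,\ X\in\cD).
\]
This is a $C^1$ retraction. Since $K$ is compact, condition (2) shows that preimages of compact sets under $\Pi$ are closed in $\fp$.

\emph{The Jacobian.} Let $x\in\cD\cap\fa$ be regular. By equivariance, $d\Pi_x([Y,x])=[Y,\Phi(x)]$ for $Y\in\fk$. So $d\Pi_x$ acts on $\fp_\beta$ as multiplication by $\beta(\Phi(x))/\beta(x)$, which is zero for inner roots. On $\fa$ it equals $d\Phi_x$. By continuity the same description holds at every $x\in\cD\cap\fa$. Hence the largest Jacobian of $\Pi$ on a $k$-plane at $x$ is
\[
J_k\Pi(x)=J(x)\,\frac{w(\Phi(x))}{w(x)} .
\]
By \eqref{crit} and equivariance, $(f\circ\Pi)\,J_k\Pi<f$ on $\cU\setminus\cC^\circ$.

\emph{Almost every fiber meets the competitor.} Let $S$ be a competitor for $T$, carried by the rectifiable set $M$. The cycle $S-T$ bounds a compactly supported rectifiable current modulo $2$, say $L$.

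Let $D\subset\cC^\circ\cap B$ be a closed coordinate ball. Choose a smooth map $\chi:\cC^\circ\to\mathbb S^k$ which sends the interior of $D$ diffeomorphically onto $\mathbb S^k\setminus\{o\}$ and everything else to $o$. Since $\Pi^{-1}(D)$ is closed in $\fp$, extending $\chi\circ\Pi$ by the value $o$ gives a $C^1$ map $\Psi:\fp\to\mathbb S^k$. For dimensional reasons $\Psi_\#L=0$. Thus $\Psi_\#S=\Psi_\#T$, and the latter is the sphere with multiplicity one. So $\Pi(M\cap\cU)$ contains almost all of $D$, and hence almost all of $\cC^\circ\cap B$.

\emph{Comparison.} The area formula now gives
\[
\cE_f(T)\le\int_{M\cap\cC^\circ\cap B}f\,d\cH_k+\int_{(M\cap\cU)\setminus\cC^\circ}(f\circ\Pi)\,J_k\Pi\,d\cH_k\le\int_Mf\,d\cH_k=\cE_f(S).
\]
Equality forces $M\subset\cC^\circ\cap B$ up to a null set, and then $M=\cC^\circ\cap B$ up to a null set. That is, $S=T$.

For a union of strata, apply the same argument with the disjoint union of the retractions. $\Box$

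\section{$f$-minimizing strata}
\subsection{Multiplicities at least two}

In this subsection all $m_\beta\ge2$. Then $\kappa\geq2$, because $|R_{I_j}^+|\ge|I_j|$.

Write points of $\fz_I$ as $y+v$ with $y\in\fa_I$ and $v\in\fp_I$. On $\cS\setminus F_I$ consider
\begin{equation}\label{V}
U=|v|^\kappa w,\qquad V=\nabla\log U=\kappa\frac v{|v|^2}+u ,
\end{equation}
where $u=\nabla\log w$. The field $V$ is $K_I$-equivariant, and it is tangent to $\fa$ along $\fa$. By homogeneity,
\begin{equation}\label{rad}
\langle V,x\rangle=n+\kappa .
\end{equation}

\hd{Lemma 4.1.} \textit{Let $\cD$ be the union of $F_I$ and of the trajectories of $V$ which issue from $F_I$. Let $\Phi$ send each such trajectory to its initial point. Then $\Phi$ is a slicing map, $J>0$ on $\cD\cap\fa$, $J=1$ on $F_I$, and $|\Phi(x)|\le|x|$.}

\medskip\noindent\textbf{Proof.} Use polar coordinates $v=\rho\omega$. Let $u'$ and $u''$ be the components of $u$ in $\fa_I$ and $\fp_I$. The rescaled field $\rho V/\kappa$ reads
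\[
\dot y=\frac\rho\kappa u',\qquad
\dot\rho=1+\frac\rho\kappa\langle u,\omega\rangle,\qquad
\dot\omega=\frac1\kappa\big(u''-\langle u,\omega\rangle\omega\big).
\]
It is smooth up to $\{\rho=0\}$ and transverse to this boundary. So exactly one trajectory issues from each pair $(y,\omega)$, the set $\cD$ is open, and $\Phi$ is a smooth function of $(y,\rho,\omega)$.

At $\rho=0$ we have $\Phi=y$. Since $\Phi$ is constant on trajectories, also $\partial_\rho\Phi=0$ there. Hence $\Phi-y$ is $\rho^2$ times a smooth function of $(y,\rho,\omega)$. It follows that $\Phi$ is $C^1$ on $\cD$ and that its differential along $F_I$ is the orthogonal projection onto $\fa_I$. Thus $J=1$ on $F_I$, and $J>0$ everywhere by invariance under the flow.

Parametrize the trajectories by the time $t$ of $V$. They leave $F_I$ at a finite time, which we call $t=0$. By \eqref{rad},
\begin{equation}\label{norm}
|x(t)|^2=|\Phi(x(t))|^2+2(n+\kappa)t .
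\end{equation}
Also $U$ increases along trajectories. So in a bounded time interval a trajectory cannot escape to infinity, approach the boundary of $\cS$, or return to $F_I$. It therefore exists for all $t\geq0$.

Finally, take a convergent sequence in the preimage of a compact subset of $F_I$. Its initial data $(y,\omega)$ lie in a compact set, and its times are bounded by \eqref{norm}. By continuous dependence on the initial data, the limit lies in the same preimage. This is condition (2). $\Box$

\medskip
The main estimate is the following.

\hd{Proposition 4.2.} \textit{Along every trajectory of $V$ in $(\cD\cap\fa)\setminus F_I$,
\begin{equation}\label{main}
\frac d{dt}\log\frac wJ\ \ge\ \Big(\frac12-\frac1\kappa\Big)|u|^2+\frac c{|x|^2}.
\end{equation}}

\noindent\textbf{Proof.} We work in $\fa$. Let $\xi_i$ be the gradients of the components of $\Phi$ in orthonormal coordinates on $\fa_I$, and let $P$ be the orthogonal projection onto their span. Then $J=|\bigwedge_i\xi_i|$. Since $\Phi$ is invariant under the flow, we have $PV=0$ and $\dot\xi_i=-(\operatorname{Hess}\log U)\xi_i$. Therefore
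\[
\frac d{dt}\log J=-\tr(P\operatorname{Hess}\log U)
=\tr(PQ)+\frac\kappa{|v|^2}\Big(2|P\hat v|^2-\tr(P\pi'')\Big),
\]
where $\hat v=v/|v|$ and $\pi''$ is the orthogonal projection onto $\fa^I$.

Since $\hat v\in\fa^I$, we have $\tr(P\pi'')\ge|P\hat v|^2$. Moreover, $PV=0$ means that $\kappa P\hat v/|v|=-Pu$. So the last term is at most
\[
\frac\kappa{|v|^2}|P\hat v|^2=\frac1\kappa|Pu|^2\le\frac1\kappa|u|^2 .
\]

Next let $e=V/|V|$. Since $Q\ge0$, $Pe=0$ and $0<\beta(x)\le|x|$,
\[
\tr(PQ)\le\tr Q-\langle Qe,e\rangle\le\sum_{\beta\in O}\frac{m_\beta}{\beta(x)^2}-\frac c{|x|^2}.
\]
Now we use $m_\beta\le m_\beta^2/2$. By \eqref{id}, the sum on the right is at most $\frac12|u|^2-Z$. Altogether,
\[
\frac d{dt}\log J\le\Big(\frac12+\frac1\kappa\Big)|u|^2-Z-\frac c{|x|^2}.
\]
On the other hand, \eqref{uv} gives
\[
\frac d{dt}\log w=\langle u,V\rangle=|u|^2+\kappa\frac{\langle u,v\rangle}{|v|^2}\ge|u|^2-Z .
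\]
Subtracting the two inequalities cancels $Z$ and proves \eqref{main}. $\Box$

\hd{Proof of Theorem 1.3.} Since $\kappa\ge2$ and $0<c\le n$, we have $0<\delta_I\le n/2<k$. On $(0,1]$ we have $g(t)\le g(1)t^{-\delta}$, so $\cE_f(\cC_I\cap B)$ is finite.

From $\langle u,x\rangle=n$ we get $|u|\ge n/|x|$. Hence \eqref{main} and \eqref{rad} yield
\[
\frac d{dt}\log\frac{|x|^{-\delta}w}{J}\ \ge\ \frac{(\delta_I-\delta)(n+\kappa)}{|x|^2}>0 .
\]
Integrate from $t=0$, where $J=1$. For $x\in(\cD\cap\fa)\setminus F_I$ we obtain
\[
|\Phi(x)|^{-\delta}\,w(\Phi(x))\,J(x)<|x|^{-\delta}\,w(x).
\]
Since $|\Phi(x)|\le|x|$, we also have $|\Phi(x)|^\delta f(\Phi(x))\le|x|^\delta f(x)$. The product of these two inequalities is \eqref{crit}, and Proposition 3.2 applies. $\Box$

\hd{Proof of Theorem 1.4.} For $I=\{\alpha\}$ we have $\kappa=m_\alpha$ and $|v|=|\alpha(x)|$. So on the open chamber
\[
U=\prod_{\beta\in R^+}\beta(x)^{m_\beta},
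\]
which does not depend on $\alpha$. The intersection of $\cD$ with the closed chamber consists of $F_{\{\alpha\}}$ and of the trajectories of this one vector field which issue from $F_{\{\alpha\}}$. These sets are disjoint for different $\alpha$, and hence so are the sets $K\cdot\cD$. The strata $\cC_{\{\alpha\}}$, $\alpha\in A$, have equal dimension, and each satisfies \eqref{crit} by the preceding proof. The last assertion of Proposition 3.2 now applies. $\Box$

\subsection{Arbitrary multiplicities}

From now on the multiplicities are arbitrary and every component of $I$ has at least four vertices. The inequality $m_\beta\le m_\beta^2/2$ is no longer available. We use an explicit slicing map instead, built only from the roots which interact with $I$.

Let $O_1=\{\beta\in O:\beta''\ne0\}$. This set is non-empty and $W_I$-invariant, and $O\setminus O_1$ is the set of positive roots lying in $\fa_I$. For $y\in F_I$ define
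\[
u_1=\sum_{\beta\in O_1}\frac{m_\beta\,\beta'}{\beta(y)},\qquad
Q_1=\sum_{\beta\in O_1}\frac{m_\beta\,\beta'\otimes\beta'}{\beta(y)^2},\qquad
E=\sum_{\beta\in O_1}\frac{m_\beta\,e_\beta}{\beta(y)^2},
\]
where
\[
e_\beta=m_\beta-2|\beta'|^2+2\sum_{\gamma\in R_I^+}m_\gamma\langle\beta,\gamma\rangle^2 .
\]
By $W_I$-invariance, $u_1$ is the part of $u(y)$ which comes from $O_1$. Its differential on $F_I$ is $-Q_1$.

\hd{Lemma 4.3.} \textit{For $y\in F_I$ and $v\in\fa^I$:}

(1) $\langle u(y),u_1\rangle-\tr Q_1=\frac12\big(|u_1|^2+E\big)$;

(2) \textit{$E>0$ and $|\nabla E|\le 2E^{3/2}/\sqrt{15}$;}

(3) $\sum_{\beta\in O}m_\beta\,\beta(v)^2/\beta(y)^2\le E|v|^2/18$.

\medskip\noindent\textbf{Proof.} (1) We have $2\langle u,u_1\rangle=|u_1|^2+|u|^2-|u-u_1|^2$. Evaluate $|u|^2$ by \eqref{Z} and \eqref{id}, noting that $(s_\gamma\beta)(y)=\beta(y)$. Evaluate $|u-u_1|^2$ by Lemma 2.1 with $\Gamma=R\cap\fa_I$. The terms with $\beta\notin O_1$ cancel, and we get
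\[
|u|^2-|u-u_1|^2=E+2\tr Q_1 .
\]

(2) Let $h_j\ge|I_j|+1\ge5$ be the Coxeter number of $I_j$. There are $h_j|I_j|/2$ roots in $R_{I_j}^+$, so $\sum_{R_{I_j}^+}\gamma\otimes\gamma$ is $h_j/2$ times the projection onto the span of $I_j$.

A non-zero vector in this span is non-orthogonal to at least $h_j-1$ roots of $R_{I_j}^+$. To see this, choose a chamber whose closure contains the vector, and a simple root which pairs positively with it. Adding simple roots one at a time, with their original lengths, leads to the highest root, whose height is $h_j-1$. All the roots met on the way pair positively with the vector.

Let $\beta\in O_1$ and $b=|\beta''|^2$. Choose $j$ such that $\beta$ is not orthogonal to $I_j$. A non-zero value of $\langle\beta,\gamma\rangle^2$ is at least $1/4$, so $h_jb/2\ge(h_j-1)/4$. Hence $b\ge2/5$. Also $\sum_{R_I^+}m_\gamma\langle\beta,\gamma\rangle^2\ge5b/2$ and $|\beta'|^2=1-b$. Thus $e_\beta\ge7b-1$, and since $b\geq2/5$,
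\begin{equation}\label{eb}
e_\beta\ge3|\beta'|^2,\qquad e_\beta\ge\tfrac92|\beta''|^2 .
\end{equation}

The $W_I$-orbit of $\beta$ has at least five elements, since their components in the span of $I_j$ span that space and sum to zero. All these roots have the same $\beta'$. So
\[
\frac{|\beta'|^2}{\beta(y)^2}\le\frac{\tr Q_1}5\le\frac E{15}.
\]
Since $|\nabla E|\le2E\max_{\beta\in O_1}|\beta'|/\beta(y)$, this proves (2).

(3) The left side is a non-negative $W_I$-invariant quadratic form on $\fa^I$. By \eqref{eb} its trace is at most $2E/9$. Each of its eigenspaces is $W_I$-invariant and so has dimension at least four. Hence its largest eigenvalue is at most $E/18$. $\Box$

\medskip
For $y\in F_I$ and $v\in\fp_I$, set
\begin{equation}\label{expl}
s=\frac{E(y)|v|^2}{16},\qquad
\tau=-\frac4{E(y)}\log(1-s),\qquad
\Phi(y+v)=y-\tau\,u_1(y).
\end{equation}
Let $\cD$ be the set where $s<1$ and $\Phi(y+v)\in F_I$. It is open and $K_I$-invariant. The map $\Phi$ is smooth and invariant on $\cD$, and it is the identity on $F_I$.

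\hd{Proof of Theorem 1.5.} Let $x=y+v\in\cD\cap\fa$ with $v\ne0$.

\emph{Step 1: a lower bound for $w(x)$.} We use a determinant estimate of Lawlor \cite{La91}. Put $a_\beta=\beta(v)/\beta(y)$ and $\varepsilon=\sqrt{8s/9}<\frac{19}{20}$. We have $\sum_Om_\beta a_\beta=\langle u(y),v\rangle=0$, and $\sum_Om_\beta a_\beta^2\le\varepsilon^2$ by Lemma 4.3(3). In particular $|a_\beta|\le\varepsilon<1$, so $x\in\Omega_I$. Thus $\cD\subset\cS$.

The function $(\log(1+a)-a)/a^2$ is negative and increasing for $a>-1$. Hence
\[
\sum_{\beta\in O}m_\beta\log(1+a_\beta)\ge\log(1-\varepsilon)+\varepsilon .
\]
Moreover $(1-\varepsilon)e^\varepsilon=1-\sum_{i\ge2}\frac{i-1}{i!}\varepsilon^i$, and the coefficients with $i\ge3$ add up to $\frac12$. Therefore
\begin{equation}\label{low}
\frac{w(x)}{w(y)}\ge(1-\varepsilon)e^\varepsilon\ge1-\frac{\varepsilon^2}2(1+\varepsilon)>1-\frac{13}{15}s .
\end{equation}

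\emph{Step 2: $\Phi$ is a slicing map.} Put $G=\mathrm{id}+\tau Q_1$ on $\fa_I$, and put $\lambda=\tau|u_1|^2$. We have $\det G\le e^{\tau\tr Q_1}$. Concavity of $\log w$ gives $w(\Phi(x))\le w(y)e^{-\tau\langle u(y),u_1\rangle}$. By Lemma 4.3(1),
\begin{equation}\label{det}
\det G\cdot\frac{w(\Phi(x))}{w(y)}\le e^{-\lambda/2}e^{-\tau E/2}=e^{-\lambda/2}(1-s)^2 .
\end{equation}
In particular $w(\Phi(x))\le(1-s)^2w(y)$.

Suppose a sequence in $\cD$ converges in $\fz_I$ while its images stay in a compact subset of $F_I$. Then $w(y)$ and $1-s$ stay bounded away from zero along the sequence. So the limit has $y\in F_I$ and $s<1$, and by continuity it lies in the preimage of the same compact set. This is condition (2).

\emph{Step 3: the Jacobian.} Let $z=G^{-1}u_1$, so that $|z|\le|u_1|$. The two blocks of $G^{-1}d\Phi$ are $\mathrm{id}-z\otimes\nabla_y\tau$ and $-z\otimes\nabla_v\tau$. By the Cauchy--Binet formula,
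\[
J^2=(\det G)^2\Big[\big(1-\langle z,\nabla_y\tau\rangle\big)^2+|z|^2|\nabla_v\tau|^2\Big].
\]
From \eqref{expl} we obtain $\tau\ge4s/E=|v|^2/4$, and
\[
|\nabla_v\tau|=\frac{|v|}{2(1-s)},\qquad
0\le\frac{\partial\tau}{\partial E}=\frac4{E^2}\Big(\frac s{1-s}+\log(1-s)\Big)\le\frac{4s^2}{E^2(1-s)} .
\]
Together with Lemma 4.3(2) and $|u_1|^2/E\le\lambda/(4s)$, this gives
\[
|z|^2|\nabla_v\tau|^2\le\frac\lambda{(1-s)^2},\qquad
|z|\,|\nabla_y\tau|\le\frac{4s^{3/2}\sqrt\lambda}{\sqrt{15}\,(1-s)} .
\]
Inserting these bounds and \eqref{det}, we find
\[
\Big(J\,\frac{w(\Phi(x))}{w(y)}\Big)^2\le e^{-\lambda}(1-s)^2\Big[\Big(1-s+s\sqrt{\tfrac{16}{15}s\lambda}\Big)^2+\lambda\Big].
\]
By convexity of the square, the bracket is at most
\[
1-s+\tfrac{16}{15}s^2\lambda+\lambda\le\big(1+\tfrac{16}{15}s^2\big)(1+\lambda).
\]
Since $(1+\lambda)e^{-\lambda}\le1$ and $s(1-s)\le\frac14$, we conclude that
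\begin{equation}\label{up}
J\,\frac{w(\Phi(x))}{w(y)}\le(1-s)\Big(1+\frac8{15}s^2\Big)\le1-\frac{13}{15}s .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{low} and \eqref{up}, $w(\Phi(x))J(x)<w(x)$. Both $y$ and $\Phi(x)$ lie in $F_I$, so they pair positively with $u_1$. Hence
\[
|y|^2-|\Phi(x)|^2=\tau\langle u_1,\,y+\Phi(x)\rangle\ge0 .
\]
Thus $|\Phi(x)|\le|x|$ and $f(\Phi(x))\le f(x)$, which proves \eqref{crit}. The energy of $\cC_I\cap B$ is finite because $g\le g(1)$ on $(0,1]$. Proposition 3.2 completes the proof. $\Box$

\subsection{Lie algebras and matrix varieties}

\noindent\textbf{Proof of Corollary 1.6.} The adjoint representation of a compact simple Lie algebra $\fk$ is the $s$-representation of $\mathfrak g=\fk\oplus\sqrt{-1}\,\fk$, and all its multiplicities equal $2$. Theorem 1.3 therefore applies to every non-empty proper subset $I\subset\Delta$. The set of singular elements is the union in Theorem 1.4 with $A=\Delta$. For $\fk=\mathfrak{so}(N)$ and $N-2q\ge3$, the variety ${\bf C}(N,2q)$ is $\cC_I$, where $I$ is the Dynkin diagram of the subalgebra $\mathfrak{so}(N-2q)$. $\Box$

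\hd{Proof of Corollary 1.7.} The traceless Hermitian matrices form the space $\fp$ for $\mathfrak g=\mathfrak{sl}(N,\mathbb F)$. The root system is $A_{N-1}$, with multiplicity $\dim_{\mathbb R}\mathbb F$. The set in question is $\cC_I$, where $I$ has one component with $p_i-1$ vertices for each $p_i\ge2$. Apply Theorem 1.3 if $\mathbb F\neq\mathbb R$, and Theorem 1.5 if $\mathbb F=\mathbb R$. $\Box$

\end{document}
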